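\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corA}{Corollary A1}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corB}{Corollary B1}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\oR}{\overline{R}}

\begin{document}

\title[$\Sigma^2$ and $FP_3$ for $\X(G)$]{On the $\Sigma^2$-invariants and the property $FP_3$ for the weak commutativity construction $\X(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

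\begin{abstract}
We prove Kochloukova's conjecture that the weak commutativity construction $\X(G)$ and its quotient $\X(G)/W(G)$ have the same invariants $\Sigma^2(-,\Z)$ and $\Sigma^2(-)$. This computes these invariants whenever they are defined. We also prove that $\X(G)$ is of type $FP_3$ if and only if $G$ is of type $FP_3$ and the complement of $\Sigma^1(G)$ contains no antipodal points. Both results fail in the next dimension: the $\Sigma$-invariants of $G$ determine neither $\Sigma^3(\X(G))$ nor whether $\X(G)$ is of type $FP_4$.
\end{abstract}

\maketitle

\section{Introduction}

We study how the Bieri-Neumann-Strebel-Renz invariants and the finiteness properties of a group behave under Sidki's weak commutativity construction. The invariants $\Sigma^n(G,\Z)$ and $\Sigma^n(G)$ are subsets of the sphere $S(G)$ of non-zero homomorphisms $G\to\R$, taken up to positive scalars. They go back to the work of Bieri and Strebel on metabelian groups \cite{BS}, and were defined in general in \cite{BNS}, \cite{BR} and \cite{Renz}. They decide which subgroups containing $G'$ are of type $FP_n$ or $F_n$.

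Given a group $G$ and a copy $\overline G$ of it, Sidki \cite{Sidki} introduced
$$\X(G)=\langle G,\overline G \mid [g,\overline g]=1 \hbox{ for all } g\in G\rangle .$$
The homomorphism $\X(G)\to G^3$ with $g\mapsto(g,g,1)$ and $\overline g\mapsto(1,g,g)$ has abelian kernel $W(G)$. Its image contains $(G^3)'$, so the image can be studied with standard $\Sigma$-theory. The difficulty lies in $W(G)$, which need not be finitely generated. Kochloukova and Sidki \cite{KS} showed that $W(G)$ is finitely generated if $G$ is $FP_2$ and $G'/G''$ is finitely generated. Bridson and Kochloukova \cite{BK} showed that $\X(G)$ is finitely presented (resp. $FP_2$) whenever $G$ is, and that $\X(G)$ is not $FP_3$ when $G$ is a non-abelian free group.

The groups $\X(G)$ and $\X(G)/W(G)$ have the same character sphere. In \cite{Ko} Kochloukova proved that they have the same $\Sigma^1$. She also computed the $\Sigma^2$-invariants of $\X(G)/W(G)$ and proved that they contain those of $\X(G)$. She obtained equality when $W(G)$ is finitely generated and when $\Sigma^1(G)$ is empty, and conjectured that it always holds \cite[Conjecture I]{Ko}. We know of no later progress on this conjecture, which is our first theorem. For a character $\chi$ of $\X(G)$ put $\chi_1(g)=\chi(g)$ and $\chi_2(g)=\chi(\overline g)$.

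\begin{theoremA}
Let $G$ be of type $FP_2$. Then
$$\Sigma^2(\X(G),\Z)=\Sigma^2(\X(G)/W(G),\Z).$$
Explicitly, $[\chi]\in\Sigma^2(\X(G),\Z)$ exactly in the following cases:

1. $\chi_1=0$ and $[\chi_2]\in\Sigma^2(G,\Z)$;

2. $\chi_2=0$ and $[\chi_1]\in\Sigma^2(G,\Z)$;

3. $\chi_1=\chi_2$ and $[\chi_1]\in\Sigma^2(G,\Z)$;

4. $\chi_1$, $\chi_2$, $\chi_1-\chi_2$ are non-zero and $\Sigma^1(G)$ contains one of the sets
$$\{[\chi_1],[\chi_2]\},\qquad \{[\chi_1],[\chi_1-\chi_2]\},\qquad \{[\chi_2],[\chi_2-\chi_1]\}.$$
If $G$ is finitely presented, the same holds with $\Sigma^2(-)$ in place of $\Sigma^2(-,\Z)$.
\end{theoremA}

The following consequence adds the converse to the first part of \cite[Corollary H]{Ko}.

\begin{corA}
Let $G$ be $FP_2$ (resp. finitely presented) and $\X(G)'\le N\le\X(G)$. Then $N$ is $FP_2$ (resp. finitely presented) if and only if $N/W(G)$ is.
\end{corA}

It is remarked in \cite[Section 7]{Ko} that one obstacle to going further is the lack of a criterion for $\X(G)$ to be $FP_3$. Our second theorem gives such a criterion.

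\begin{theoremB}
For a group $G$ the following are equivalent:

1. $\X(G)$ is of type $FP_3$ (resp. $F_3$);

2. $\X(G)/W(G)$ is of type $FP_3$ (resp. $F_3$);

3. $G$ is of type $FP_3$ (resp. $F_3$) and $\Sigma^1(G)\cup-\Sigma^1(G)=S(G)$.
\end{theoremB}

By \cite[Theorem C]{BNS} the equality in condition 3 holds for every finitely presented group without non-abelian free subgroups. This gives the next result.

\begin{corB}
If $G$ is of type $F_3$ and has no non-abelian free subgroup, then $\X(G)$ is of type $F_3$.
\end{corB}

One might now hope that $\X(G)$ and $\X(G)/W(G)$ have the same $\Sigma$-invariants and finiteness properties in all dimensions. This is false. In fact no statement in terms of the $\Sigma$-invariants of $G$ can extend Theorem A or Theorem B to the next dimension.

\begin{theoremC}
There are groups $G_1$, $G_2$ of type $F_\infty$ with abelianization $\Z^2$ such that, for all $n\geq 1$ and $r=1,2$, both $\Sigma^n(G_r)$ and $\Sigma^n(G_r,\Z)$ are the complement of the same three points, and such that:

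a) $\X(G_1)$, $\X(G_1)/W(G_1)$ and $\X(G_2)/W(G_2)$ are of type $F_\infty$, while $\X(G_2)$ is of type $F_3$ but not $FP_4$;

b) there is a character $\chi$ of $\Z^2\times\Z^2$ whose class lies in $\Sigma^n(\X(G_1))$ and in $\Sigma^n(\X(G_2)/W(G_2))$ for all $n$, but not in $\Sigma^3(\X(G_2),\Z)$.
\end{theoremC}

Several ideas in the proofs come from earlier work. Combining Sidki's two commuting normal subgroups with the Noetherian property of $\Z[G/G']$ is the method of \cite{BK}, and Lemma \ref{tame} refines the homological approach of \cite{KS}. The pushing arguments in Sections \ref{secA} and \ref{secB} are modelled on those of Bieri and Strebel \cite{BS} and of Bieri and Renz \cite{BR}. The proof of Theorem B compares two extensions with the same fibre and passes to a free cover of the quotient, as is done for fibre products by Kuckuck \cite{Ku}, Kochloukova and Lima \cite{KL}, and Cohen and Shusterman \cite{CS}. In our situation the common quotient is a crossed module rather than a group.

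\section{Preliminaries on the $\Sigma$-invariants}

Groups act on the left and $[a,b]=aba^{-1}b^{-1}$. For a character $\chi$ of $H$ let $H_\chi=\{h\mid\chi(h)\ge0\}$. By definition $[\chi]\in\Sigma^n(H,\Z)$ if $\Z$ is of type $FP_n$ over $\Z H_\chi$. From now on we write $\chi$ for $[\chi]$; the zero homomorphism lies in no $\Sigma$-invariant.

We use the following standard facts without comment. The invariants are compatible with restriction to subgroups of finite index. For a finitely generated abelian group they are the whole sphere. Moreover $\Sigma^1(H)=\Sigma^1(H,\Z)$, and $\Sigma^n(H)=\Sigma^n(H,\Z)\cap\Sigma^2(H)$ for $n\ge2$.

\begin{theorem}\label{general}
Let $H$ be of type $FP_n$ and $H'\le N\le H$.

a) \cite{BR} $N$ is $FP_n$ if and only if all characters of $H$ vanishing on $N$ lie in $\Sigma^n(H,\Z)$.

b) \cite{KM} If $N$ is $FP_n$, a character of $N$ vanishing on $H'$ lies in $\Sigma^n(N,\Z)$ if and only if all its extensions to $H$ lie in $\Sigma^n(H,\Z)$.

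c) (Meinert's inequality, see \cite{Ge}, \cite{BG}) Let $H=H_1\times\dots\times H_r$ and let $\mu=(\mu_1,\dots,\mu_r)$ be a character outside $\Sigma^n(H,\Z)$. Then $n=\sum_{\mu_j\ne0}p_j$ for some integers $p_j\ge1$ with $\mu_j\notin\Sigma^{p_j}(H_j,\Z)$.

d) \cite{BG} If $H=H_1\times\dots\times H_n$ and $0\neq\mu_j\notin\Sigma^1(H_j)$ for every $j$, then $(\mu_1,\dots,\mu_n)\notin\Sigma^n(H,\Z)$.

For $n=2$, parts a)--c) also hold for finite presentability and $\Sigma^2(-)$ \cite{Renz}, \cite{KM}, \cite{Ge}.
\end{theorem}

\begin{theorem}\label{BS} \cite{BS}
Let $Q$ be a finitely generated abelian group and $A$ a finitely generated $\Z Q$-module.

a) $A$ is finitely generated over $\Z Q_\lambda$ if and only if it is annihilated by some $1-a$, where $a\in\Z Q$ and $\lambda>0$ on the support of $a$.

b) $A\rtimes Q$ is finitely presented if and only if, for each character $\lambda$, the module $A$ is finitely generated over $\Z Q_\lambda$ or over $\Z Q_{-\lambda}$.
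\end{theorem}

Let $H$ be generated by a finite alphabet $\cY$, whose letters may have trivial or equal images, and fix a character $\chi$. The \emph{depth} of a word is the maximum of $-\chi(p)$ over its prefixes $p$, including the empty one. A word of depth $0$ is \emph{non-negative}. We have $\chi\in\Sigma^1(H)$ if and only if every element of $H_\chi$ is represented by a non-negative word. In that case every $h\in H$ is represented by a word of depth $\max\{0,-\chi(h)\}$.

A \emph{loop} is a word representing $1$. The loops of depth at most $c$ form a subgroup $\Pi_c=\Pi_c(H)$ of the free group on $\cY$. Given a finite set $\cR$ of loops, let $\Theta_c\le\Pi_c$ be generated by the words $u\rho u^{-1}$ with $\rho\in\cR$ and $u\rho$ of depth at most $c$. We treat $\Sigma^2(-)$ and $\Sigma^2(-,\Z)$ together. In the second case, called the \emph{homological case}, we include $[\Pi_c,\Pi_c]$ in $\Theta_c$.

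Write $u\sim_cv$ if $u$ and $v$ have depth at most $c$ and $uv^{-1}\in\Theta_c$. If $u\sim_cv$, then $aub\sim_{c'}avb$, provided that $c'\ge c-\chi(a)$ and both words have depth at most $c'$.

\begin{lemma}\label{crit}
Let $\chi\in\Sigma^1(H)$. For any finite generating alphabet the following are equivalent:

a) $\chi\in\Sigma^2(H)$ (resp. $\chi\in\Sigma^2(H,\Z)$);

b) $\Pi_0=\Theta_0$ for some finite set $\cR$ of non-negative loops;

c) $\Pi_0\le\Theta_c$ for some finite set $\cR$ and some $c$.
\end{lemma}

This restates the usual descriptions of $\Sigma^2$ \cite{Renz}, \cite{BR}, since $\Pi_0$ is the fundamental group of the part of the Cayley graph spanned by $H_\chi$. The alphabet is irrelevant because each letter can be rewritten in any other alphabet without increasing depth. To pass from c) to b), take a letter $t$ with $\chi(t)>0$. For each letter $s$ add a relation $s=tv_st^{-1}$, where $v_s$ has the same depth as $s$. These relations move any loop upwards.

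\section{Preliminaries on $\X(G)$}

Let $G$ be finitely generated and put $X=\X(G)$, $W=W(G)$, $P=X/W$ and $Q=G/G'$. We identify the characters of $G$ with those of $Q$. Let $\pi_1,\pi_2,\pi_3:X\to G$ send $(g,\overline g)$ to $(g,1)$, $(1,g)$ and $(g,g)$ respectively. Put
$$L=\ker\pi_3,\qquad D=\ker\pi_1\cap\ker\pi_2 .$$
By \cite{Sidki} we have $[L,D]=1$ and $W=L\cap D$, and $(\pi_1,\pi_3,\pi_2)$ identifies $P$ with $\{(g_1,g_2,g_3)\mid g_1g_2^{-1}g_3\in G'\}$. Also
$$X=L\rtimes G,\qquad X/D\simeq G\times G,\qquad \pi_3(D)=G',\qquad X/DL\simeq Q .$$
Let $q:X\to Q$ be the projection. Conjugation makes $W$ and $H_2(L)=H_2(L,\Z)$ into $\Z Q$-modules. By \cite{BK} the group $L$ is finitely generated, and $X$ is finitely presented (resp. $FP_2$) if $G$ is.

\begin{theorem}\label{Ko} \cite[Theorems A, E1, E2, F1, F2]{Ko}

a) $\Sigma^1(X)=\Sigma^1(P)$. A character $\chi$ with $\chi_1\ne\chi_2$ lies outside $\Sigma^1(X)$ only if one of $\chi_1,\chi_2$ is zero and the other lies outside $\Sigma^1(G)$.

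b) If $G$ is $FP_2$ (resp. finitely presented), then $\Sigma^2(P,\Z)$ (resp. $\Sigma^2(P)$) is described by conditions 1--4 of Theorem A, and it contains $\Sigma^2(X,\Z)$ (resp. $\Sigma^2(X)$).
\end{theorem}

\begin{lemma}\label{commute}
Let $a\in G'$, and let $n_1,n_2\in L$ have images $(a,1)$ and $(1,a)$ under $(\pi_1,\pi_2)$. Then $[n_1,n_2]=1$.
\end{lemma}

\begin{proof}
Choose $d\in D$ with $\pi_3(d)=a$. Since $W$ is central in $L$, we may assume that $n_1=ad^{-1}$ and $n_2=\overline ad^{-1}$. As $d$ centralizes $L$, we get $[n_1,n_2]=[a,\overline a]=1$.
\end{proof}

\begin{lemma}\label{tame}
Let $G$ be $FP_2$ and $M=G'/G''$.

a) There is a homomorphism $M\otimes_{\Z Q}M\to W$ that kills every $a\otimes a$ and whose cokernel is a finitely generated abelian group.

b) $W$ and $H_2(L)$ are finitely generated over $\Z Q$, and over $\Z Q_\lambda$ for every $\lambda\in\Sigma^1(G)$.
\end{lemma}

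\begin{proof}
Put $K=L/W=\{(g_1,g_2)\mid g_1g_2\in G'\}$. The group $G$ acts on $K$ by conjugating the first coordinate. Consider the spectral sequence of $1\to G'\times G'\to K\to Q\to1$. The $\Z Q$-modules $M$ and $H_2(G')$ are finitely generated, so their homology groups over $Q$ are finitely generated abelian. The only other contribution to $H_2(K)$ is from the coinvariants of $M\otimes M$ under the elements $(y,y^{-1})$, $y\in Q$. These coinvariants are $M\otimes_{\Z Q}M$. Hence the map $M\otimes_{\Z Q}M\to H_2(K)$ has finitely generated cokernel.

The central extension $L\to K$ gives the equivariant exact sequence of Ganea
$$W\otimes L/L'\to H_2(L)\to H_2(K)\to W\to L/L' .$$
Up to sign, the image of $a\otimes b$ in $W$ is the commutator of lifts of $(a,1)$ and $(1,b)$. Now a) follows from Lemma \ref{commute}, because $L/L'$ is finitely generated.

By Theorem \ref{BS}, the class of $\Z Q$-modules with the property in b) is closed under submodules, quotients and extensions. It contains $M$, and every module that is finitely generated over $\Z$. It is also closed under tensor product with such a module, for the diagonal action. So it contains in turn $M\otimes_{\Z Q}M$, $H_2(K)$, $W$, $W\otimes L/L'$ and $H_2(L)$.
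\end{proof}

\section{The relations of $L$}\label{secL}

Take $m$ generators of $L$ and $m$ further letters that map to $1$. Let $\cS$ be this alphabet, $F$ the free group on $\cS$, and $R=\ker(F\to L)$. Two generating $m$-tuples $\mathbf a$, $\mathbf b$ of $L$ are related by the Nielsen moves $(\mathbf a,1)\to(\mathbf a,\mathbf b)\to(1,\mathbf b)\to(\mathbf b,1)$. Hence every automorphism of $L$ lifts to an automorphism of $F$.

Let $\Gamma$ be a subgroup of finite index in $X$ containing $DL$. Let $\cT\subseteq\Gamma$ be a finite set such that $\cT\cup L$ generates $\Gamma$, and let $\Psi$ be the free group on $\cT$. For each letter of $\cT$ lift its conjugation action on $L$ to $F$, using the identity for letters in $D$. Letting $\cS$ act by inner automorphisms, we obtain an action $f\mapsto{}^uf$ on $F$ of all words $u$ in $\cS\cup\cT$.

\begin{prop}\label{relL}
Let $G$ be finitely presented (resp. $FP_2$) and $\lambda\in\Sigma^1(G)$. There is a finite set $\Xi\subseteq R$ such that the normal closure $V$ in $F$ of
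$$\{{}^u\xi\mid\xi\in\Xi,\ u\in\Psi\hbox{ non-negative for }\lambda q\}$$
satisfies $R=V$ (resp. $R=VR'$).
\end{prop}

\begin{proof}
We enlarge $\Xi$ three times. Since $\lambda q$ vanishes on $\cS$, every non-negative word in $\cS\cup\cT$ maps $V$ into $V$. So the groups $\Pi_0(\Gamma/D)\le\Pi_0(\Gamma/DL)$, formed in this alphabet, act on $F/V$ and on $F/VR'$.

On $X/D=G\times G$ the character $\lambda q$ equals $(\lambda,\lambda)$. By Theorem \ref{general} c) it lies in $\Sigma^2(\Gamma/D)$ (resp. $\Sigma^2(\Gamma/D,\Z)$). Let $\cR$ be the finite set given by Lemma \ref{crit} b). Each $\rho\in\cR$ represents an element of $D$, so it acts trivially on $L$. Put the elements ${}^\rho s\,s^{-1}\in R$, $s\in\cS$, into $\Xi$. Then $u\rho u^{-1}$ acts trivially on $F/V$ for every non-negative $u$. If $G$ is finitely presented, it follows that $\Pi_0(\Gamma/D)$ acts trivially on $F/V$. This group contains $R$, so $[R,F]\le V$.

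In the homological case we obtain only that the image $\Lambda$ of $\Pi_0(\Gamma/D)$ in $\mathrm{Aut}(F/VR')$ is perfect. Apply the homotopical version of Lemma \ref{crit} b) to the abelian group $\Gamma/DL$. Each of the resulting loops $\rho$ acts on $L$ in the same way as some $f_\rho\in F$. Put the elements ${}^{f_\rho^{-1}\rho}s\,s^{-1}$ into $\Xi$. Then $\Pi_0(\Gamma/DL)$ acts on $F/V$ by inner automorphisms. Thus $\Lambda$ consists of conjugations by elements of the preimage in $F$ of the centre of $L$. This preimage is metabelian modulo $R'$. So $\Lambda$ is perfect and soluble, hence trivial, and $[R,F]\le VR'$.

Finally, $R/[R,F]$ is an extension of $H_2(L)$ by a subgroup of $F/F'$. By Lemma \ref{tame}, $H_2(L)$ is finitely generated over the monoid $(\Gamma/DL)_\lambda$. Each element of this monoid is represented by a non-negative word of $\Psi$. So, after adding finitely many elements to $\Xi$, we have $R=V[R,F]$. The result follows.
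\end{proof}

\section{Proofs of Theorem A and Corollary A1}\label{secA}

Let $G$ be finitely presented (resp. $FP_2$), and let $\chi$ lie in $\Sigma^2(P)$ (resp. $\Sigma^2(P,\Z)$). By Theorem \ref{Ko} we have $\chi\in\Sigma^1(X)$, and it suffices to verify condition c) of Lemma \ref{crit} for $X$. Take $\Gamma=X$ in Section \ref{secL}, let $\cT$ generate $G$, and put $\cY=\cS\cup\cT$.

\begin{prop}\label{case0}
If $\chi(L)=0$, then $\Pi_0(X)=\Theta_0$ for some finite set $\cR$.
\end{prop}

\begin{proof}
Here $\chi=\lambda q$, where $\lambda=\chi_1=\chi_2$ lies in $\Sigma^2(G)$ (resp. $\Sigma^2(G,\Z)$). Let $\cR$ consist of the loops given by Lemma \ref{crit} b) for $G$, the set $\Xi$ of Proposition \ref{relL}, and the relators of the relations $hs={}^hs\,h$ for $h\in\cT^{\pm1}$, $s\in\cS$.

The last relations move the letters of $\cT$ to the right without changing depth. So a non-negative loop $\gamma$ satisfies $\gamma\sim_0fu$ with $f\in F$ and $u\in\Psi$ non-negative. Since $X=L\rtimes G$, the word $u$ is a loop in $G$ and $f\in R$. Thus $u\sim_01$. For non-negative $v\in\Psi$ and $\xi\in\Xi$ we have ${}^v\xi\sim_0v\xi v^{-1}\sim_01$. In the homological case $R'\le\Theta_0$ as well. Hence $f\sim_01$ by Proposition \ref{relL}.
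\end{proof}

For the rest of the section suppose that $\chi(L)\ne0$, and fix $t\in\cS^{\pm1}$ with $\chi(t)>0$. Choose a finite set $\cR$ of loops that presents $X$ (resp. generates its relation module). Then any two words representing the same element are related by $\sim_c$ for some $c$.

For $w\in W$ choose a word $\widehat w$ representing it and put
$$\omega(w)=t^n\widehat wt^{-n},\qquad n\hbox{ large}.$$
Conjugation by a large power of $t$ turns $\sim_c$ into $\sim_0$, and $t$ centralizes $W$. So the $\sim_0$-class of $\omega(w)$ is independent of $\widehat w$ and of large $n$. For the same reason
$$\omega(ww')\sim_0\omega(w)\omega(w'),\qquad \omega(1)\sim_01,\qquad t\,\omega(w)t^{-1}\sim_0\omega(w).$$
For a word $u$ define
$$\tau(u,w)=\inf\{c\ge0\mid\omega(w)\,u\sim_cu\,\omega(u^{-1}wu)\}<\infty .$$
The following rules are immediate:
\begin{align}
&\tau(u,w^{\pm1}w')\le\max\{\tau(u,w),\tau(u,w')\};\label{r1}\\
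&\tau(uv,w)\le\max\{\tau(u,w),\ \tau(v,u^{-1}wu)-\chi(u)\};\label{r2}\\
&\tau(u,w)\le\max\{c,\tau(v,w)\}\ \hbox{ if }u\sim_cv,\qquad\hbox{and }\ \tau(t^{\pm1},w)\le\chi(t).\label{r3}
\end{align}
Let $w_1,\dots,w_l$ be words representing generators of the $\Z Q$-module $W$. We write $Q$ additively, fix a Euclidean norm on $Q\otimes\R$, and define
$$f(y)=\max\{\tau(s,y\cdot w_i)\mid s\in\cY^{\pm1},\ 1\le i\le l\},\qquad y\in Q .$$

\begin{lemma}\label{linear}
There is a constant $C$ such that $f(y)\le C(1+|y|)$ for all $y\in Q$.
\end{lemma}

\begin{proof}
For $h\in\cY^{\pm1}$ let $\alpha_h$ be the automorphism $v\mapsto{}^{h^{-1}}v$ of $F$. It preserves $\chi$. So there is a constant $C_0$ such that, if $v\in F$ has depth at most $c$, then $\alpha_h(v)$ has depth at most $c+C_0$ and
$$vh\sim_{c+C_0}h\,\alpha_h(v),\qquad vw_i\sim_{c+C_0}w_iv .$$
Indeed, one applies finitely many relations to the letters of $v$, one letter at a time.

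Let $u$ be a word of length $n$, and write $\approx$ for $\sim_c$ with $c=O(n+1)$. By induction $tu\approx uv$, where $v\in F$ has depth $O(n+1)$. For $e=uw_iu^{-1}$ we get
$$te\approx uvw_iu^{-1}\approx uw_ivu^{-1}\approx et .$$
Hence $e\approx t^jet^{-j}$, uniformly in $j\ge0$, and so $\omega(e)\approx e$. The same applies to $s^{-1}es$. Therefore $\tau(s,q(u)\cdot w_i)=O(n+1)$. Every $y\in Q$ equals $q(u)$ for some $u$ of length $O(1+|y|)$.
\end{proof}

\begin{prop}\label{bounded}
The function $f$ is bounded.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{linear}, for each $\varepsilon>0$ the function $f(y)-\varepsilon|y|^2$ attains its maximum at some point $y_\varepsilon$. As $\varepsilon\to0$ we have $f(y_\varepsilon)\to\infty$. Also $\varepsilon|y_\varepsilon|$ stays bounded, because $\varepsilon|y_\varepsilon|^2\le f(y_\varepsilon)\le C(1+|y_\varepsilon|)$. Pass to a sequence $\varepsilon\to0$ along which $2\varepsilon\langle y_\varepsilon,-\rangle$ converges to a homomorphism $\lambda:Q\to\R$, possibly zero. By maximality, for each fixed $z\in Q$,
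\begin{equation}\label{max}
f(y_\varepsilon+z)\le f(y_\varepsilon)+\lambda(z)+o(1).
\end{equation}

Put $\mu=\chi+\lambda q$. Then $\mu(t)=\chi(t)>0$, and $\mu_j=\chi_j+\lambda$ for $j=1,2$. We claim that $\mu\in\Sigma^1(X)$ or $-\lambda\in\Sigma^1(G)$. Suppose that $\mu\notin\Sigma^1(X)$. By Theorem \ref{Ko} a) and symmetry we may assume that $\mu_2=0$ and $\mu_1\notin\Sigma^1(G)$. This means that $-\lambda=\chi_2$ and $\chi_1-\chi_2\notin\Sigma^1(G)$. Since $\chi$ satisfies condition 1, 2 or 4 of Theorem A, it follows that $\chi_2\in\Sigma^1(G)$. This proves the claim.

1. Suppose that $-\lambda\in\Sigma^1(G)$. By Lemma \ref{tame} and Theorem \ref{BS}, $W$ is annihilated by some $1-a$ with $\lambda<0$ on the support of $a$. By \eqref{r1}, $f(y)\le\max f(y+z)$, where $z$ runs over this support. This contradicts \eqref{max}.

2. Suppose that $\mu\in\Sigma^1(X)$. For each $s\in\cY^{\pm1}$ and each $n$, the element $t^{-n}st^n$ is represented by a word $v_s$ of $\mu$-depth at most $|\mu(s)|$. Fix $n$ so large that $\mu(t^np)>0$ for all prefixes $p$ of all the $v_s$. There is a constant $c$ with $s\sim_ct^nv_st^{-n}$ for all $s$. By \eqref{r2} and \eqref{r3} there is a constant $c'$ such that for all $y$
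$$f(y)\le\max\Big\{c',\ \max_p\big(f(y-q(p))-\chi(t^np)\big)\Big\}.$$
Together with \eqref{max} this gives
$$f(y_\varepsilon)\le\max\{c',\ f(y_\varepsilon)-\min_p\mu(t^np)+o(1)\}.$$
This is impossible, since $f(y_\varepsilon)\to\infty$.
\end{proof}

{\bf Proof of Theorem A.} By Proposition \ref{case0} we may assume that $\chi(L)\ne0$. By Proposition \ref{bounded}, \eqref{r1} and \eqref{r2} there is a constant $c$ such that
\begin{equation}\label{transport}
u\,\omega(w)\,u^{-1}\sim_c\omega(uwu^{-1})\quad\hbox{for all }w\in W\hbox{ and all non-negative }u .
\end{equation}
Let $\cR_P$ be the finite set given by Lemma \ref{crit} b) for $P$, in the alphabet $\cY$. Each $\rho\in\cR_P$ represents some $w_\rho\in W$. After increasing $c$ we have $\rho\sim_c\omega(w_\rho)$ for all these $\rho$.

Let $\Lambda$ be the image of $\Pi_0(P)$ in $\Pi_c(P)/\Theta_c$, where $\Theta_c$ still refers to $X$. The image $\Lambda_0$ of $\omega(W)$ is a subgroup of $\Lambda$. By \eqref{transport} it is central, and it contains the image of every $u\rho u^{-1}$ with $\rho\in\cR_P$ and $u$ non-negative. In the homotopical case this gives $\Lambda=\Lambda_0$. In the homological case it gives $\Lambda=\Lambda_0\Lambda'$. But $\Lambda$ is generated by $\Lambda_0$ and the image of $\Pi_0(X)$, and in the homological case this image is abelian. So $\Lambda'=1$, and again $\Lambda=\Lambda_0$.

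Thus every $\gamma\in\Pi_0(X)$ satisfies $\gamma\sim_c\omega(w)$ for some $w\in W$. As $\gamma$ is a loop in $X$, we have $w=1$ and $\gamma\in\Theta_c$. Lemma \ref{crit} completes the proof. \qed

\medskip
{\bf Proof of Corollary A1.} Since $W\le X'$, this follows from Theorem A and Theorem \ref{general} a), applied to $X$ and to $P$. \qed

\section{Proof of Theorem B}\label{secB}

We call the equality $\Sigma^1(G)\cup-\Sigma^1(G)=S(G)$ \emph{condition} $(*)$.

\subsection{Necessity of $(*)$}

\begin{prop}\label{necessary}
If $X$ is $FP_3$, then $(*)$ holds.
\end{prop}

\begin{proof}
Suppose that $\lambda$ is a character with $\pm\lambda\notin\Sigma^1(G)$. Put $h=\lambda\pi_3=\lambda\pi_1+\lambda\pi_2$. Choose $t\in G$ with $\lambda(t)>0$, a finite generating set $\cS_0$ of $L$ containing $\ell=t^{-1}\overline t$, and a finite generating set of $X$ containing $\cS_0$ and $t$.

For a finite symmetric set $\cU\subseteq X$ containing $1$ and the generators, let $Y_\cU$ be the complex of all tuples $(x_0,\dots,x_n)$ with $x_i^{-1}x_j\in\cU$. By Brown's criterion \cite{Br} there are $\cU\subseteq\cU'$ such that every cycle in the Cayley graph bounds in $Y_\cU$, and every $2$-cycle of $Y_\cU$ bounds in $Y_{\cU'}$. We will construct a $2$-cocycle on $Y_{\cU'}$ that is non-zero on a $2$-cycle of $Y_\cU$, which is a contradiction.

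Give $G$ the generating set $\bigcup_j\pi_j(\cU')$, and let $C$ be the maximum of $|\lambda|$ on it. Let $\Omega$ be the component of $1$ in the part $\{\lambda\ge0\}$ of the Cayley graph of $G$. Every element of $G_\lambda$ is the product of an element of $G'$ and a non-negative word, because $\lambda\in\Sigma^1(Q)$. So there is $a\in G'$ outside $\Omega$. Similarly there is $b\in G'$ outside the component of $1$ in $\{\lambda\le0\}$.

For $j=1,2$ let $\psi_j$ be the indicator function of $\pi_j^{-1}(\Omega)$, viewed as a $0$-cochain. If $\psi_j$ is not constant on a simplex of $Y_{\cU'}$, then $\lambda\pi_j<0$ at some vertex, so $\lambda\pi_j<C$ at all vertices. Hence
\begin{equation}\label{low}
h<2C\hbox{ on every simplex on which neither $\psi_1$ nor $\psi_2$ is constant.}
\end{equation}

Let $e_1,e_2$ be words in $\cS_0$ whose images under $(\pi_1,\pi_2)$ are $(a,1)$ and $(1,a)$. For large $m$ put $v_1=\ell^me_1\ell^{-m}$ and $v_2=\ell^{-m}e_2\ell^m$. Their images are $(t^{-m}at^m,1)$ and $(1,t^{-m}at^m)$, so they commute by Lemma \ref{commute}. Let $r$ be the closed path with label $[v_1,v_2]$ starting at $x=(t\overline t)^m$. Its corners have images
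$$(t^m,t^m),\quad(at^m,t^m),\quad(at^m,at^m),\quad(t^m,at^m).$$
For large $m$ the second coordinate stays in $\{\lambda\ge0\}$ along the sides $v_1^{\pm1}$, so $\psi_2$ is constant on each of them. In the same way $\psi_1=0$ along the side $v_2$ and $\psi_1=1$ along the side $v_2^{-1}$. Therefore $(\psi_1\cup\delta\psi_2)(r)=1$. Choose a $2$-chain $\beta$ in $Y_\cU$ with $\partial\beta=r$. Then $(\delta\psi_1\cup\delta\psi_2)(\beta)=1$.

The function $h$ is constant on cosets of $L$. For each $s\in\cS_0$ fix a word in $\cS_0$ for $t^{-1}st$ and a filling in $Y_\cU$ of the corresponding relation. Using these fillings repeatedly, we see that $r$ is homologous to a closed path $r_n$ that starts at $xt^n$ and is labelled by a word in $\cS_0$. The simplices used satisfy $h\ge h(x)-C_1$, where $C_1$ is independent of $m$ and $n$. Fix $m$ large enough that also $h(x)-C_1>2C$.

Choose $d_0\in D$ with $\pi_3(d_0)=b$, a word for $d_0$, and fillings of the relations $[s,d_0]=1$ for $s\in\cS_0$. Put $d=xt^nd_0(xt^n)^{-1}$. For large $n$ these fillings show that $r_n$ is homologous to $dr_n$ through simplices on which $h>2C$. Since $h(d)=0$, we obtain $r-dr=\partial\beta'$ with $h>2C$ on $\beta'$. So $\zeta=\beta-d\beta-\beta'$ is a $2$-cycle of $Y_\cU$.

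Let $g=\pi_3(xt^n)$, let $\Omega'$ be the component of $g$ in $\{\lambda\le\lambda(g)\}$, and let $\varphi$ be the indicator function of $\pi_3^{-1}(\Omega')$. For large $n$ we have $\varphi=1$ on $\beta$. Since $\pi_3(d)\Omega'$ is the component of $gb$, which differs from $\Omega'$, we have $\varphi=0$ on $d\beta$. A simplex on which $\varphi$ is not constant has a vertex with $h>\lambda(g)>2C$. By \eqref{low}, the cochain $\varphi\cup\delta\psi_1\cup\delta\psi_2$ is therefore a cocycle on $Y_{\cU'}$, and it vanishes on $\beta'$. Its value on $\zeta$ is $1$.
\end{proof}

\subsection{Sufficiency of $(*)$}

Assume that $G$ is $FP_3$ and satisfies $(*)$. If $Q$ is finite, then $W$ is finitely generated by Lemma \ref{tame} and $P$ has finite index in $G^3$, so $X$ is $FP_3$. Otherwise let $\Gamma\le X$ be the preimage of a subgroup $\Z^k$ of finite index in $Q$, where $k\geq1$. Then $\Gamma$ is $FP_2$, and $\Gamma/L$ and $\Gamma/D$ are $FP_3$. We will show that $\Gamma$ is $FP_3$.

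Call a sequence of modules $N_1\to N_2\to\cdots$ \emph{null} if its direct limit is zero. Subquotients and extensions of null sequences are null. If $A$ is a module of type $FP_n$, then $\mathrm{Ext}^j(A,N_i)$ is null for $j\le n$ and every null sequence $(N_i)$ \cite[Theorem 1.3]{Bi}.

Conversely, $\Gamma$ is $FP_3$ if $H^3(\Gamma,N_i)$ is null for every null sequence of $\Gamma$-modules. To see this, take a free resolution $C_*$ of $\Z$ that is finitely generated up to degree $2$. Let $N_i$ be the quotients of $\ker(C_2\to C_1)$ by an exhausting chain of finitely generated submodules. For some $i$ the projection onto $N_i$ extends to $C_2$, so $N_i$ is finitely generated.

So we fix a null sequence $(N_i)$ of $\Gamma$-modules and a class $\kappa\in H^3(\Gamma,N_1)$. We use the same letter for its images, and must show that $\kappa$ eventually vanishes.

Choose $t_1,\dots,t_k\in\Gamma$ mapping to the standard basis of $\Z^k$, and let $\Phi$ be the free group on these letters. Choose a finite set $\Delta\subseteq D$ such that the $\Phi$-conjugates of $\Delta$ generate $D$, and such that for all $a,b\in\{t_j^{\pm1}\}$ we have $[a,b]\in L\delta_{ab}$ with $\delta_{ab}\in\Delta$. This is possible because $\Gamma$ is finitely generated and $W$ is a finitely generated $\Z^k$-module. Apply Section \ref{secL} with $\cT=\{t_1,\dots,t_k\}\cup\Delta$, and put $\tG=L\rtimes\Psi$. This group maps onto $\Gamma$, and $\Delta$ centralizes $L$ in $\tG$.

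Let $\oR=R/R'$ and $J=\Z L\otimes_{\Z F}I_F$, where $I_F$ is the augmentation ideal. We have an exact sequence of $\tG$-modules
$$0\to\oR\to J\to\Z L\to\Z\to0$$
on which $\Delta$ acts trivially. The modules $J$ and $\Z L$ are free of finite rank over $\Z L$, and $\Psi$ is free. So $\mathrm{Ext}^n_{\tG}(J,-)$ and $\mathrm{Ext}^n_{\tG}(\Z L,-)$ vanish for $n\ge2$. Hence $\mathrm{Ext}^1_{\tG}(\oR,N_1)\to H^3(\tG,N_1)$ is onto. Choose an extension $0\to N_1\to E_1\to\oR\to0$ that maps to the inflation of $\kappa$, and let $E_i$ be its pushout along $N_1\to N_i$. Then $\varinjlim E_i=\oR$.

\begin{lemma}\label{small}
Let $\iota\in\ker(\tG\to\Gamma)$.

a) $(\iota-1)E_1$ lies in a finitely generated $\Z L$-submodule of $E_1$.

b) If $\iota$ acts trivially on $J$ and $\Z L$, then it acts trivially on $E_i$ for large $i$.
\end{lemma}

\begin{proof}
The element $\iota$ centralizes $L$, so $\iota-1$ is $\Z L$-linear. The complex $\mathcal E=(E_1\to J\to\Z L)$ represents a class inflated from $\Gamma$. So it is connected by quasi-isomorphisms of $\tG$-complexes to a complex of $\Gamma$-modules. Thus $\iota-1$ is the zero endomorphism of $\mathcal E$ in the derived category of $\Z L$-modules.

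Take a free $\Z L$-resolution $p$ of $\mathcal E$ that is the identity in degrees $0$ and $1$ and maps onto $E_1$ in degree $2$. Then $(\iota-1)p$ is null-homotopic, by maps $h_0:\Z L\to J$ and $h_1:J\to E_1$. In degree $2$ this says that $\iota-1=h_1\partial$ on $E_1$, which proves a).

In case b) we also have $\partial h_0=0$ and $\partial h_1+h_0\partial=0$. Write $h_0=\partial g$ with $g:\Z L\to E_1$. Then $h_1'=h_1+g\partial$ takes values in $N_1$, and $\iota-1=h_1'\partial$ on $E_1$. The finitely generated $\Z L$-module $h_1'(J)$ vanishes in $N_i$ for large $i$. Finally, $E_i$ is the sum of $N_i$ and the image of $E_1$, and $\iota$ acts trivially on $N_i$.
\end{proof}

In $\tG$ we have $[a,b]=\iota_{ab}\ell_{ab}\delta_{ab}$, with $\ell_{ab}\in L$ and $\iota_{ab}\in\ker(\tG\to\Gamma)$. By Proposition \ref{relL}, $\oR$ is a finitely generated $\tG$-module. By Lemma \ref{small} we can therefore choose a finite set $\Xi\subseteq E_1$ whose image generates $\oR$ over $\tG$, and such that $(\iota_{ab}-1)E_1\subseteq\Z L\,\Xi$ for all $a,b$. We also write $\Xi$ for its images in $E_i$ and in $\oR$. Then
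\begin{equation}\label{swap}
[a,b]\,e\in\ell_{ab}\,e+\Z L\,\Xi\quad\hbox{whenever $e\in E_i$ or $e\in\oR$ is fixed by $\Delta$.}
\end{equation}

\begin{lemma}\label{half}
Let $\lambda\in\Sigma^1(G)$. There is $C\ge0$ such that the set $U$ of words in $\Phi$ of $\lambda$-depth at most $C$ satisfies
$$\oR=\sum_{u\in U}\Z L\,u\,\Xi,\qquad D=\langle u\Delta u^{-1}\mid u\in U\rangle .$$
\end{lemma}

\begin{proof}
By Proposition \ref{relL}, $\oR$ is spanned over $\Z L$ by the translates of some finite set under non-negative words of $\Phi$. This finite set lies in the span of finitely many sets $v\Xi$ with $v\in\Phi$. This proves the first equality.

Since $\lambda\in\Sigma^1(\Gamma/L)$, the group $D/W\simeq G'$ is generated by the conjugates of a finite set under non-negative words in $\cT$. By Lemma \ref{tame} the same is true of $W$, and hence of $D$. A non-negative word in $\cT$ is a product of words $u\delta^{\pm1}u^{-1}$, followed by a word $u'$, where $\delta\in\Delta$ and $u,u'\in\Phi$ are non-negative. Expressing the finite set through finitely many $\Phi$-conjugates of $\Delta$ gives the second equality.
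\end{proof}

Call a word in $\Phi$ \emph{monotone} if no $t_j$ occurs in it with both exponents. For a word $u$ in $\Phi$ let $\cZ(u)$ be the finite set of monotone words $\sigma$ with the following property: for some prefix $p$ of $u$, every coordinate of $q(\sigma)\in\Z^k$ lies between $0$ and the corresponding coordinate of $q(p)$.

\begin{lemma}\label{box}
We have $u\,\Xi\subseteq\sum_{\sigma\in\cZ(u)}\Z L\,\sigma\Xi$ in $\oR$, and $u\Delta u^{-1}\subseteq\langle\sigma\Delta\sigma^{-1}\mid\sigma\in\cZ(u)\rangle$ in $D$.
\end{lemma}

\begin{proof}
We claim that $u=c\sigma$, where $\sigma\in\cZ(u)$ and $c$ is a product of elements $p[a,b]p^{-1}$ with $p\in\cZ(u)$. Argue by induction on the length. If $\sigma$ is monotone and $\sigma a$ is not, write $\sigma=\sigma_1a^{-1}\sigma_2$ with $\sigma_2$ not involving $a^{\pm1}$. Then $\sigma a=c'\sigma_1\sigma_2$, where $c'$ is a product of elements $p[a^{-1},b]p^{-1}$ with $p$ a prefix of the monotone word $\sigma_1\sigma_2$. This proves the claim. The first inclusion now follows from \eqref{swap}. The second follows from $[a,b]\in L\delta_{ab}$ and $[L,D]=1$.
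\end{proof}

\begin{prop}\label{push}
For large $i$ there is a $\tG$-submodule $E_i'\le E_i$ that maps onto $\oR$ and on which $\Delta$ acts trivially.
\end{prop}

\begin{proof}
The elements of $E_i$ fixed by $\Delta$ form a $\Z L$-submodule. Call a monotone word $\sigma$ \emph{$i$-good} if $\Delta$ fixes $\sigma\Xi\subseteq E_i$ pointwise. An $i$-good word is $(i+1)$-good. Each monotone word is $i$-good for large $i$, since $(\delta-1)\sigma\Xi\subseteq N_1$ for $\delta\in\Delta$. If $p\,ab\,p'$ is monotone and $ba\,p'$ is $i$-good, then \eqref{swap} gives
\begin{equation}\label{transp}
p\,ab\,p'\,\Xi\subseteq\Z L\,p\,ba\,p'\,\Xi+\Z L\,p\,\Xi\quad\hbox{in }E_i .
\end{equation}

Suppose first that, for some $i$, all monotone words are $i$-good. Let $E_i'$ be the $\Z L$-span of the sets $\sigma\Xi$ with $\sigma$ monotone. We show by induction on the length of $\sigma$ that $a\sigma\Xi\subseteq E_i'$ for each letter $a=t_j^{\pm1}$. This is clear if $a\sigma$ is monotone. Otherwise \eqref{transp} lets us move a letter $a^{-1}$ to the front of $\sigma$, modulo terms coming from shorter monotone words. So $E_i'$ is a $\tG$-submodule with the required properties. Its images have these properties for all larger $i$.

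Now suppose that for each $i$ some monotone word is not $i$-good. Choose such a word whose image $y_i\in\Z^k$ has least Euclidean norm. Then $|y_i|\to\infty$. A proper subword of a monotone word has smaller norm. So \eqref{transp} shows that if one monotone word with image $y_i$ were $i$-good, then all would be. Hence none is. We will find one that is.

Pass to a subsequence such that $\langle y_i/|y_i|,-\rangle$ converges to a character $\nu$, and such that the $j$-th coordinate of $y_i$ tends to $\epsilon_j\infty$ for $j$ in a set $I$ and is constant for $j\notin I$. Here $\epsilon_j=\pm1$. Let
$$O=\{z\in\Z^k\mid\epsilon_jz_j\ge0\hbox{ for }j\in I\}.$$
We have $\nu(t_j^{\epsilon_j})\ge0$ for $j\in I$, and $\nu(t_j)=0$ for $j\notin I$. By $(*)$ there is $\eta=\pm1$ such that $\lambda=-\eta\nu\in\Sigma^1(G)$. Let $C$ and $U$ be as in Lemma \ref{half}.

Choose a monotone word $\sigma_2$ with $q(\sigma_2)\in\eta O$ and $\lambda(\sigma_2)<-C$, such that $q(\sigma_2)$ agrees with $\eta y_i$ in the coordinates outside $I$. There is a finite set $U_0\subseteq U$ with
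$$\sigma_2\Xi\subseteq\sum_{u\in U_0}\Z L\,u\,\Xi\ \hbox{ in }\oR,\qquad\sigma_2\Delta\sigma_2^{-1}\subseteq\langle u\Delta u^{-1}\mid u\in U_0\rangle\ \hbox{ in }D .$$
Let $m$ exceed the lengths of the words in $U_0$, and put $\sigma_3=\prod_{j\in I}t_j^{\eta\epsilon_jm}$ and $\sigma_0=\sigma_3\sigma_2$. For $u\in U_0$, every prefix $p$ of $\sigma_3u$ satisfies $q(p)\in\eta O$ and $\lambda(p)\ge\lambda(\sigma_3)-C>\lambda(\sigma_0)$. On $\eta O$, moving coordinates towards $0$ does not decrease $\lambda$. So the finite set $\cZ=\bigcup_{u\in U_0}\cZ(\sigma_3u)$ satisfies
$$q(\sigma)\in\eta O\quad\hbox{and}\quad\lambda(\sigma)>\lambda(\sigma_0)\qquad\hbox{for all }\sigma\in\cZ .$$
By Lemma \ref{box},
\begin{equation}\label{local}
\sigma_0\Xi\subseteq\sum_{\sigma\in\cZ}\Z L\,\sigma\Xi\ \hbox{ in }\oR,\qquad\sigma_0\Delta\sigma_0^{-1}\subseteq\langle\sigma\Delta\sigma^{-1}\mid\sigma\in\cZ\rangle\ \hbox{ in }D .
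\end{equation}

For large $i$ there is a word $\sigma_1$ in the letters $t_j^{\epsilon_j}$, $j\in I$, with $q(\sigma_1)=y_i-\eta q(\sigma_0)$. For $\sigma\in\cZ$ the words $\sigma_1\sigma^\eta$ and $\sigma^\eta\sigma_1$ are monotone. Their image is $y_i+z$, where $z=\eta(q(\sigma)-q(\sigma_0))$ does not depend on $i$ and $\nu(z)<0$. For large $i$ we thus have $|y_i+z|<|y_i|$, so these words are $i$-good.

1. Let $\eta=1$. The first inclusion in \eqref{local} holds in $E_i$ for large $i$, since $\varinjlim E_i=\oR$. Multiplying it by $\sigma_1$ shows that $\sigma_1\sigma_0$ is $i$-good.

2. Let $\eta=-1$. As $\sigma^{-1}\sigma_1$ is $i$-good, $\sigma\Delta\sigma^{-1}$ fixes $\sigma_1\Xi$ for each $\sigma\in\cZ$. By \eqref{local}, each element of $\sigma_0\Delta\sigma_0^{-1}$ is, in $\tG$, a product of elements of the sets $\sigma\Delta^{\pm1}\sigma^{-1}$ and of one element $\iota\in\ker(\tG\to\Gamma)$. These finitely many $\iota$ are independent of $i$ and lie in the normal closure of $\Delta$. By Lemma \ref{small} b) they act trivially on $E_i$ for large $i$. So $\sigma_0\Delta\sigma_0^{-1}$ fixes $\sigma_1\Xi$, that is, $\sigma_0^{-1}\sigma_1$ is $i$-good.

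In both cases we have found an $i$-good monotone word with image $y_i$, a contradiction.
\end{proof}

\begin{lemma}\label{Dtriv}
For large $i$ the class $\kappa$ comes from $H^3(\Gamma,N_i^D)$.
\end{lemma}

\begin{proof}
The submodule $E_i'\cap N_i$ is fixed by all conjugates of $\Delta$, so it lies in $N_i^D$. Put $N_i'=N_i/N_i^D$. By Proposition \ref{push}, the image $\kappa'\in H^3(\Gamma,N_i')$ of $\kappa$ inflates to zero in $H^3(\tG,N_i')$ for large $i$.

Compare the spectral sequences of $\Gamma$ and $\tG$ for the normal subgroup $L$. Since $\Psi\to\Gamma/L$ is onto, inflation is injective on the terms $E_2^{0,3}$ and $E_2^{1,2}$. No differential ends at these terms. So $\kappa'$ has filtration at least $2$. That part of $H^3(\Gamma,N_i')$ is built from subquotients of $H^2(\Gamma/L,H^1(L,N_i'))$ and $H^3(\Gamma/L,H^0(L,N_i'))$. Both sequences are null, because $L$ is finitely generated and $\Gamma/L$ is $FP_3$. Hence $\kappa'$ eventually vanishes.
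\end{proof}

\begin{prop}\label{sufficient}
The class $\kappa$ eventually vanishes. Hence $X$ is $FP_3$.
\end{prop}

\begin{proof}
The sequence $(N_i^D)$ is null, so by Lemma \ref{Dtriv} we may assume that $D$ acts trivially on every $N_i$. Apply Proposition \ref{push} to this new sequence and class. For large $i$ the set $\Delta$ acts trivially on $E_i=E_i'+N_i$. Therefore
\begin{equation}\label{infl}
\hbox{for }\delta\in\Delta,\hbox{ the pull-back of $\kappa$ to }L\times\langle\delta\rangle\le\tG\hbox{ is inflated from }L .
\end{equation}

Since $L$ centralizes $D$, both $D\to\Gamma$ and $D\to\Gamma/L$ are crossed modules. Let $B_1$ and $B$ be their classifying spaces \cite{BH}. Then $B_1$ is a $K(\Gamma/D,1)$. The only non-trivial homotopy groups of $B$ are $\pi_1B=\Z^k$ and $\pi_2B=W$. These spaces contain the classifying spaces $A_1$ of $\Gamma$ and $A$ of $\Gamma/L$, and $\pi_2(B,A)=D$. The morphism between the two crossed modules is onto, with kernel $1\to L$. So $B_1\to B$ is a fibration with fibre $K(L,1)$, and $A_1$ is the preimage of $A$.

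Consider the exact sequence
$$H^3(\Gamma/D,N_i)\to H^3(\Gamma,N_i)\xrightarrow{\ \partial\ }H^4(B_1,A_1;N_i).$$
The first term is null, so it suffices to show that $\partial\kappa$ eventually vanishes. We use the Serre spectral sequence
$$E_2^{p,r}=H^p(B,A;H^r(L,N_i))\Rightarrow H^{p+r}(B_1,A_1;N_i).$$
The pair $(B,A)$ is $1$-connected, so $E_2^{p,r}=0$ for $p\le1$.

By the relative Hurewicz theorem, the component of $\partial\kappa$ in $E_2^{2,2}$ is a homomorphism of $\Z^k$-modules $D/D'\to H^2(L,N_i)$. To evaluate it at $\delta\in\Delta$, pull back along the morphism of crossed modules
$$(\Z\to L\times\Z)\longrightarrow(D\to\Gamma)$$
that is the inclusion on $L$ and sends $1\in\Z$ to $\delta$. It covers the morphism $(\Z\to\Z)\to(D\to\Gamma/L)$, which represents $\delta\in\pi_2(B,A)$. The classifying space of $\Z\to L\times\Z$ is a $K(L,1)$. By \eqref{infl} the pull-back of $\kappa$ extends over this space, so the pull-back of $\partial\kappa$ is zero. Thus our homomorphism vanishes on $\Delta$, and so on $D/D'$.

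It remains to show that $E_2^{3,1}$ and $E_2^{4,0}$ are null. Their coefficients form null sequences of $\Z^k$-modules, since $L$ is finitely generated. Let $(M_i)$ be any such sequence. As $\Gamma/L$ is $FP_3$, the sequence $H^p(A;M_i)$ is null for $p\le3$. So it suffices to show that $H^p(B;M_i)$ is null for $p\le4$. There is a spectral sequence
$$\mathrm{Ext}^a_{\Z[\Z^k]}(H_b(K(W,2)),M_i)\Rightarrow H^{a+b}(B;M_i),$$
and the ring $\Z[\Z^k]$ is Noetherian. We therefore need only that $H_b(K(W,2))$ is a finitely generated module for $b\le4$.

These homology groups are $\Z$, $0$, $W$, $0$ and Whitehead's quadratic functor of $W$ \cite{EM}. The last one is an extension of a quotient of $W\otimes W$ by $W/2W$. By $(*)$, Lemma \ref{tame} and Theorem \ref{BS} b), the group $(W\oplus W)\rtimes\Z^k$ is finitely presented. Hence $H_2(W\oplus W)$ is a finitely generated module, and so is its direct summand $W\otimes W$.
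\end{proof}

{\bf Proof of Theorem B.} The group $G$ is a retract of both $X$ and $P$. So each of the three conditions implies that $G$ is $FP_3$ (resp. $F_3$). If $G$ is finitely presented, then so is $X$, and so is $P$ by Theorem \ref{general} a) and c). It therefore suffices to treat $FP_3$.

Conditions 1 and 3 are equivalent by Propositions \ref{necessary} and \ref{sufficient}. The characters of $G^3$ that vanish on $P$ are those of the form $(\lambda,-\lambda,\lambda)$. By Theorem \ref{general} c) and d), such a character lies outside $\Sigma^3(G^3,\Z)$ exactly when $\pm\lambda\notin\Sigma^1(G)$. So conditions 2 and 3 are equivalent by Theorem \ref{general} a). \qed

\section{Proof of Theorem C}

Let $Q=\Z^2$, let $e_1,e_2:Q\to\Z$ be the coordinate functions, and put $e_3=-e_1-e_2$. For $r=1,2$ let $A_1,A_2,A_3$ be copies of $\Z[1/2]^r$, where $y\in Q$ acts on $A_j$ as multiplication by $2^{e_j(y)}$. Define
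$$A=A_1*A_2*A_3,\qquad G_r=A\rtimes Q .$$
Then $G_r'=A$ and $M=G_r'/G_r''=A_1\oplus A_2\oplus A_3$. Let $\chi$ be the character of $\X(G_r)$ with $\chi_1=0$ and $\chi_2=e_1+e_2$.

\begin{lemma}\label{exbasic}
The groups $G_r$ and $P_r=\X(G_r)/W(G_r)$ are of type $F_\infty$. For all $n\ge1$ the complement of $\Sigma^n(G_r)$, and of $\Sigma^n(G_r,\Z)$, is $\{e_1,e_2,e_3\}$. Moreover $\chi\in\Sigma^n(P_r)$ for all $n$.
\end{lemma}

\begin{proof}
The group $G_r$ is the amalgam of the three groups $A_j\rtimes Q$ over $Q$. Each of them is the direct product of $\Z$ and an ascending HNN extension of $\Z^r$. So $G_r$ is of type $F_\infty$. The module $A_j$ is not finitely generated over $\Z Q_{e_j}$, so $e_j\notin\Sigma^1(G_r)$.

Every other point of the circle lies in $\Sigma^n(A_j\rtimes Q)$ for all $n$. For $-e_j$ this is the standard fact about ascending HNN extensions of groups of type $F_\infty$ \cite{Me}. The remaining characters are non-zero on the central factor $\Z$, and Theorem \ref{general} c) applies. A character of a finite graph of groups lies in $\Sigma^n$ if its restrictions to all vertex and edge groups do \cite[Section 3]{MMV}. This gives the description of the invariants of $G_r$.

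In particular, for each character $\lambda$, one of $\pm\lambda$ lies in every $\Sigma^n(G_r)$. By Theorem \ref{general} c), a character of $G_r^3$ lies in every $\Sigma^n$ as soon as one of its components does. This applies to the characters $(\lambda,-\lambda,\lambda)$, so $P_r$ is of type $F_\infty$. It also applies to the extensions $(-\lambda,\lambda,\chi_2-\lambda)$ of $\chi$, where for $\lambda=0$ we use that $\chi_2=-e_3$. Theorem \ref{general} b) finishes the proof.
\end{proof}

{\bf Proof of Theorem C.} First let $r=1$. For $i\ne j$ we have $A_i\otimes_{\Z Q}A_j=0$, since some element of $Q$ acts as $2$ on $A_i$ and as $1$ on $A_j$. The group $A_j\otimes_{\Z Q}A_j$ is generated by the elements $a\otimes a$. So $W(G_1)$ is a finitely generated abelian group, by Lemma \ref{tame} a). Hence $\X(G_1)$ is of type $F_\infty$. Also $\Z(P_1)_\chi$ is of type $FP_\infty$ over $\Z\X(G_1)_\chi$, so Lemma \ref{exbasic} gives $\chi\in\Sigma^n(\X(G_1),\Z)$ for all $n$. By Theorem A we have $\chi\in\Sigma^2(\X(G_1))$, and therefore $\chi\in\Sigma^n(\X(G_1))$ for all $n$.

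Now let $r=2$ and $X=\X(G_2)$. By Theorem B the group $X$ is of type $F_3$. Let $p_j:A\to A_j$ be the retractions, put $U=\Z[1/2]^2$, and define
$$\beta(a,c)=\big(\det(p_1a,p_1c),\ \det(p_2a,p_2c)\big)\in U\qquad\hbox{for }a,c\in A .$$
Let $T$ be the set $A\times A\times U$ with the multiplication
$$(a,c,z)(a',c',z')=(aa',\,cc',\,z+z'+\beta(a,c')).$$
An element $(y,y')\in Q\times Q$ acts on $T$ as $y$ on the first coordinate, as $y'$ on the second, and as $2^{e_j(y)+e_j(y')}$ on the $j$-th coordinate of $U$. Since $\beta(a,a)=0$, the assignments
$$ay\mapsto(a,1,0)(y,0),\qquad\overline{ay}\mapsto(1,a,0)(0,y)$$
define a homomorphism $X\to T\rtimes(Q\times Q)$. It maps $X'$ into $T$ and is compatible with the identification $X/X'=Q\times Q$.

The kernel of the first projection $T\to A$ is $C=A\times U$, and the preimage of $A_3$ is $A_3\times C$. If $T_0$ denotes the preimage of $A_1*A_2$, then $T=T_0*_C(A_3\times C)$. Excision and the retraction $C\to A_3\times U$ give maps
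$$H_n(X')\to H_n(T,T_0)\simeq H_n(A_3\times C,C)\to H_n(A_3\times A_3\times U,\ A_3\times U).$$
Projecting to K\"unneth summands, we obtain homomorphisms of $Q\times Q$-modules
$$\theta_3:H_3(X')\to A_3\otimes\Lambda^2U,\qquad\theta_4:H_4(X')\to A_3\otimes A_3\otimes\Lambda^2U .$$
In $\theta_3$ the factor $A_3$ comes from the first coordinate of $T$. Since $e_1+e_2+e_3=0$, the element $(y,y')$ acts on the target of $\theta_3$ as $2^{\chi(y,y')}$, and it acts trivially on the target of $\theta_4$.

For $j=1,2$ let $b_j,b_j'$ be the standard basis of $A_j$, and put $w_j=[b_j,\overline{b_j'}]$. Since $[b_j,b_j']=1$, we have $w_j\in W(G_2)$, so $w_j$ is central in $X'$. The images $z_1,z_2$ of $w_1,w_2$ in $T$ form the standard basis of $U$. For $a\in A_3$ the elements $a,\overline a,w_1,w_2$ of $X'$ commute pairwise. Up to sign, the torus classes of $(a,w_1,w_2)$ and $(a,\overline a,w_1,w_2)$ are sent by $\theta_3$ and $\theta_4$ to
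$$a\otimes(z_1\wedge z_2)\qquad\hbox{and}\qquad a\otimes a\otimes(z_1\wedge z_2).$$
As $a$ ranges over $\Z[1/2]^2$, we see that neither $\theta_3$ nor $\theta_4$ has finitely generated image as an abelian group.

Suppose that $\chi\in\Sigma^3(X,\Z)$. The character $\chi$ is discrete, so the ring $\Z(Q\times Q)_\chi$ is Noetherian and $H_3(X')$ is finitely generated over it. This ring acts on the image of $\theta_3$ by integers, so the image is a finitely generated abelian group, a contradiction. Likewise, if $X$ were $FP_4$, then $H_4(X')$ would be finitely generated over $\Z[Q\times Q]$. The image of $\theta_4$ would then be a finitely generated abelian group, which it is not. \qed

\end{document}
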